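\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\lv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sto}{\mathbb{S}\mathrm{to}}
\newcommand{\HomS}{\mathrm{Hom}_{\mathbb{S}}(\Pi,G)}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
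\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Geometry of topological Stokes data]{Geometry of topological Stokes data;\\ galleries and quasi-Hamiltonian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-Hamiltonian structure on spaces of Stokes representations will be extended to all linear algebraic groups with an invariant metric, and to Stokes data that come from no irregular type. Then the exact range of this extension will be determined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\wh\Sigma$ be a compact connected oriented surface of genus $g$ with $m\ge1$ boundary circles. Let $G$ be a connected complex linear algebraic group with a \emph{metric}, meaning a nondegenerate invariant symmetric bilinear form on its Lie algebra $\g$. The representations in $G$ of the fundamental groupoid of $\wh\Sigma$, with a basepoint on each boundary circle, form a smooth affine variety. It is a quasi-Hamiltonian space \cite{AMM,ABM}, and this accounts for the Poisson structure of the character variety.

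Boalch (\cite{gbs} Theorem 1.1) proved the same for the monodromy and Stokes data of meromorphic connections. There $G$ is reductive, and each boundary circle carries an irregular type, which determines a subgroup $H\subset G$ and an ordered list of unipotent Stokes groups. Boalch--Yamakawa \cite{BY} extended the theorem to twisted irregular types. Both proofs are inductions on the levels of the irregular type. Yet the formula for the two-form involves only the list of Stokes groups, and \cite{gbs} \S6 points out that for a general list it need not be quasi-Hamiltonian.

This article removes two hypotheses from the theorem. The group need not be reductive, and the irregular type is replaced by an arbitrary closed path of chambers. We will find exactly where the two-form is quasi-Hamiltonian, and exactly when it is so everywhere.

\subsection{Statement of main results}\label{ssn: results}

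Let $Z\subset G$ be a torus, with centraliser $H$. A real cocharacter $\la$ of $Z$ is \emph{regular} if no nonzero weight of $Z$ on $\g$ vanishes on it. The weight spaces that are positive on $\la$ then span the Lie algebra of a unipotent group $U(\la)\subset G$.

A \emph{gallery} consists of $Z$, regular real cocharacters $\la_0,\ldots,\la_s$, and an element $n\in G$ normalising $Z$ with $nU(\la_s)n^{-1}=U(\la_0)$. It is \emph{trivial} if $Z=1$. Put $U_j=U(\la_j)$ and $U_j^-=U(-\la_j)$. A gallery determines:

1) the Stokes groups $\Sto_j=U_{j-1}\cap U_j^-$, for $1\le j\le s$,

2) the variety $\cA=G\times Hn\times\Sto_1\times\cdots\times\Sto_s$, whose points will be written $(C,h,S_1,\ldots,S_s)$, and

3) the regular function on $\cA$ given by
\begin{equation}\label{eq: delta}
\de=\det(1-A),\qquad A=\Ad_h\circ A_s\circ\cdots\circ A_1\in\mathrm{End}(\lu_0).
\end{equation}
Here $\lu_j=\mathrm{Lie}(U_j)$, and $A_j:\lu_{j-1}\to\lu_j$ is $\Ad_{S_j}$ followed by the projection onto $\lu_{j-1}\cap\lu_j$ along $\mathrm{Lie}(\Sto_j)$.

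A \emph{topological irregular curve} is a surface $\wh\Sigma$ with a gallery on each boundary circle. Its Stokes representations are defined as in \cite{gbs}. We fix generating paths for the groupoid $\Pi$, so that they form the affine scheme
\begin{equation}\label{eq: homs}
\HomS=\bigl\{[a_1,b_1]\cdots[a_g,b_g]\,\mu_1\cdots\mu_m=1,\ C^{(1)}=1\bigr\}
\end{equation}
in $G^{2g}\times\cA_1\times\cdots\times\cA_m$. Here $\mu_i$ is the map $C^{-1}hS_s\cdots S_1C$ on $\cA_i$, and $C^{(1)}$ is the coordinate $C$ of $\cA_1$. The \emph{expected dimension} is $(2g-2)\dim G+\sum\dim\cA_i$. The group $\bH=H_1\times\cdots\times H_m$ acts, and the two-form and moment map are always those given by the formulae of \cite{gbs}.

\begin{thm}\label{thm: main}
For any $G$ with a metric and any topological irregular curve, the open subset $\{\de_1\cdots\de_m\ne0\}$ of $\HomS$ is a smooth affine variety of the expected dimension and is a quasi-Hamiltonian $\bH$-space. No larger open subset is both smooth of the expected dimension and quasi-Hamiltonian.

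Every irregular type, ramified or not, defines a gallery with $\de\equiv1$. Thus Theorem 1.1 of \cite{gbs} holds without the hypothesis that $G$ is reductive.
\end{thm}

In particular the $\bH$-invariant functions on this open subset form a Poisson algebra, which is finitely generated if $\bH$ is reductive.

The second result says when nothing has to be removed. A gallery defines a notion of Stokes filtered local system, and $\cA$ parameterises those with a framing and a splitting (\S\ref{ssn: filt}). If $G$ is reductive a gallery also defines an element $\be$ of the positive braid monoid of the Weyl group (\S\ref{sn: braids}), and every positive braid occurs. Let $\De$ denote the half twist.

\begin{thm}\label{thm: sharp}
Suppose that $m\ge3$, or that one of the galleries is trivial, or that $G$ is reductive and $g\ge1$. The following are equivalent:

1) $\HomS$ is smooth of the expected dimension and is a quasi-Hamiltonian $\bH$-space,

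2) $\de\equiv1$ for each gallery,

3) on each boundary circle, every Stokes filtered local system has exactly one splitting.

\noindent If $G$ is reductive they are also equivalent to:

4) for each gallery, some power of the braid $\be$ is divisible by $\De$.

\noindent On an arbitrary surface the conditions 2), 3), 4) remain equivalent, and they imply 1).
\end{thm}

For reductive groups this covers all surfaces of negative Euler characteristic. Some restriction on the surface is needed (Remark \ref{rmk: annulus}). Condition 4) holds for many braids that come from no irregular type (\S\ref{ssn: gl3}).

One might expect 4) to be necessary even for the moduli space of Stokes filtered local systems to be a smooth affine quasi-Hamiltonian variety. This is false.

\begin{thm}\label{thm: moduli}
For every gallery the space $\cM$ of framed Stokes filtered local systems is a smooth quasi-affine variety and a quasi-Hamiltonian $G\times H$-space. There is a gallery for $\GL_7(\IC)$ for which $\cM$ is affine although no power of $\be$ is divisible by $\De$.
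\end{thm}

Two questions are not answered here. We have no criterion for $\cM$ to be affine, and we do not classify the quasi-Hamiltonian lists of unipotent groups that do not come from galleries.

\subsection{Positive braids and cross-sections}

Moduli of Stokes filtrations attached to positive braids appear in \cite{STZ,GK,BBMY}. For $\GL_n$ they carry shifted Lagrangian structures, by Shende--Takeda \cite{ST}. The first sentence of Theorem \ref{thm: moduli} is an explicit version of this for any $G$, and we claim little novelty for it. The case $s=0$ is the tame fission space of \cite{logahoric}, and the general case is close to the quilted surfaces of Li-Bland--\v Severa \cite{LBS}, who also obtained the one level fission spaces for groups with a metric. These works do not determine when the space of Stokes representations is quasi-Hamiltonian.

For irregular types, condition 3) is the existence of canonical Stokes cocycles, due for $\GL_n$ to Loday-Richaud \cite{LR} (see also \cite{tops}). If $H$ is a maximal torus of a reductive group and $s=1$, it is the generalised Steinberg cross-section property. The idea of deducing that property from a half twist is due to He--Lusztig \cite{HL}. It was developed by Malten \cite{Mal} (see also \cite{NTY}), and the same hypothesis occurs in the affineness theorem of Bonnaf\'e--Rouquier \cite{BR}. Our proof that 4) implies 3) is a version of this idea.

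The main work is in the other direction. Nondegeneracy of the two-form says only that certain polynomial maps have constant Jacobian determinant, and Theorem \ref{thm: sharp} asserts that these maps are invertible. This will be proved using Lusztig's total positivity \cite{Lus}. The introduction of \cite{Mal} has an example in type $A_6$ that would contradict Theorem \ref{thm: sharp}. We recompute it in \S\ref{ssn: gl7} and find that its conjugation map has degree two. It is the example of Theorem \ref{thm: moduli}.

Sections 2 and 3 contain the quasi-Hamiltonian geometry, and Section 4 treats irregular types. Sections 5 and 6 prove the local form of Theorem \ref{thm: sharp}. Section 7 passes to surfaces and Section 8 gives the examples. An elementary inequality is proved in Appendix A.

\section{Quasi-Hamiltonian geometry}

\subsection{Notation}
The conventions are those of \cite{gbs} \S2. The left and right Maurer--Cartan forms are $\theta$ and $\bar\theta$. For $\g$-valued one-forms we write $(\al\al'\al'')=\frac12(\al,[\al',\al''])$. The vector field $v_X$ is minus the derivative of the action of $\exp(tX)$.

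Let $K$ be a group with a metric. A quasi-Hamiltonian $K$-space is a $K$-manifold with an invariant holomorphic two-form $\omega$ and an equivariant map $\mu$ to $K$ such that
\begin{align*}
&\text{(QH1)}\quad 6\,d\omega=\mu^*(\theta^3),\\
&\text{(QH2)}\quad 2\,\omega(v_X,\cdot)=\mu^*(\theta+\bar\theta,X)\ \text{ for all }X\in\mathrm{Lie}(K),\\
&\text{(QH3)}\quad \ker\omega\cap\ker d\mu=0.
\end{align*}
As in \cite{BY}, $\mu$ is allowed to take values in a coset $Kn$, where $n$ normalises $K$ and preserves the metric.

In Sections 3--6 we also allow outer twists. That is, the element $n$ of a gallery may lie in $G\rtimes\Gamma$, for a group $\Gamma$ of algebraic automorphisms preserving the metric.

\subsection{Operations}\label{ssn: ops}
We use three results of \cite{AMM}, which hold for any group with a metric \cite{ABM} and in the presence of twists \cite{BY}.

(i) The space $\ID=G\times G$ is a quasi-Hamiltonian $G$-space with moment map $[a,b]$.

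(ii) The product of a quasi-Hamiltonian $G\times K_1$-space and a quasi-Hamiltonian $G\times K_2$-space is a quasi-Hamiltonian $G\times K_1\times K_2$-space, their fusion. If $\mu_1,\mu_2$ are the $G$-components of the moment maps, its two-form is $\omega_1+\omega_2-\frac12(\mu_1^*\theta,\mu_2^*\bar\theta)$ and its $G$-moment map is $\mu_1\mu_2$. The axioms (QH1) and (QH2) pass to the fusion whether or not (QH3) holds.

(iii) If $G$ acts freely on a quasi-Hamiltonian $G\times K$-space, with a global slice, then $\mu_G^{-1}(1)/G$ is a quasi-Hamiltonian $K$-space.

The following is standard for compact groups.

\begin{lem}\label{lem: subm}
If $G$ acts freely on a quasi-Hamiltonian $G\times K$-space then $\mu_G$ is a submersion.
\end{lem}
\begin{proof}
At a point where $\mu_G=x$, let $X$ be orthogonal to the image of $\mu_G^*\theta$. This image contains $(1-\Ad_x^{-1})\g$, so $\Ad_xX=X$. Hence $d\mu(v_X)=0$, and (QH2) gives $\omega(v_X,\cdot)=(\mu_G^*\theta,X)=0$. By (QH3) $v_X=0$, and so $X=0$.
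\end{proof}

\section{Fission spaces of galleries}

Fix a gallery and put $P_j=HU_j$, $P_j^-=HU_j^-$. We will use the following standard facts (\cite{CGP} \S2.1). The group $H$ is connected. The product map $U_j^-\times H\times U_j\to G$ is an open immersion. The product map $(U_{j-1}\cap U_j)\times\Sto_j\to U_{j-1}$ is an isomorphism of varieties, in either order. A surjective homomorphism of connected groups maps each of these subgroups onto its counterpart.

By invariance, the metric pairs the weight space $\g_\al$ with $\g_{-\al}$ and with no other.

\subsection{The two-form}
Let $V_1,\ldots,V_r\subset G$ be unipotent groups normalised by $H$, whose Lie algebras $\lv_j$ are isotropic and orthogonal to $\h$. On $G\times Hn\times V_1\times\cdots\times V_r$ put
\[C_0=C,\qquad C_j=S_jC_{j-1}\quad(1\le j\le r+1),\qquad\text{where }S_{r+1}=h.\]
Let $(f,k)\in G\times H$ act by $C_j\mapsto kC_jf^{-1}$. Write $\ga_j=C_j^*\theta$ and $\bar\ga_j=C_j^*\bar\theta$, and define
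\begin{equation}\label{eq: omega}
\mu=(M,h^{-1}),\qquad M=C_0^{-1}C_{r+1},\qquad
2\omega=(\bar\ga_0,\bar\ga_{r+1})+\sum_{j=1}^{r+1}(\ga_{j-1},\ga_j).
\end{equation}
This is the two-form of \cite{gbs} \S6. Indeed if $b=C_{r+1}C_0^{-1}$ then $\bar\ga_{r+1}=b^*\bar\theta+\Ad_b\bar\ga_0$, and $(\ga_r,\ga_{r+1})=(\bar\ga_r,h^*\theta)$.

\begin{lem}\label{lem: kernel}
The form $\omega$ is invariant and satisfies (QH1) and (QH2). The components $y_j=\bar\ga_j(v)$ identify $\ker\omega\cap\ker d\mu$ with the space of $(y_0,\ldots,y_r)\in\g^{r+1}$ such that
\begin{gather}
y_j-\Ad_{S_j}y_{j-1}\in\lv_j,\qquad y_j\perp\lv_j\qquad(1\le j\le r),\label{eq: step}\\
y_0=\Ad_hy_r,\qquad y_0\perp\h.\label{eq: close}
\end{gather}
\end{lem}
\begin{proof}
Invariance is clear. Given two group valued maps $E,E'$, put $\al=E^*\theta$ and $\al'=E'^*\theta$. The form $(EE'^{-1})^*\theta$ is conjugate to $\al-\al'$, so the Maurer--Cartan equation gives, as in \cite{gbs} \S3,
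\[(EE'^{-1})^*(\theta^3)=(\al^3)-(\al'^3)+3\,d(\al,\al').\]
Apply this to $(C_j,C_{j-1})$ and to $(C_0^{-1},C_{r+1}^{-1})$. Since $S_j^*(\theta^3)=0$ for $j\le r$, we get
\begin{align*}
3\textstyle\sum_j d(\ga_{j-1},\ga_j)&=(\ga_{r+1}^3)-(\ga_0^3)-h^*(\theta^3),\\
3\,d(\bar\ga_0,\bar\ga_{r+1})&=M^*(\theta^3)+(\ga_0^3)-(\ga_{r+1}^3).
\end{align*}
The sum of these is (QH1).

For tangent vectors $v,\dot v$ put $x_j=\ga_j(v)$ and $\dot x_j=\ga_j(\dot v)$. Summation by parts gives
\begin{equation}\label{eq: parts}
2\omega(v,\dot v)=\sum_{j=1}^{r+1}(x_{j-1}+x_j,\ \dot x_j-\dot x_{j-1})
+(x_0-\Ad_Mx_{r+1},\ \dot x_0+\Ad_M\dot x_{r+1}).
\end{equation}
Note that $\ga_j-\ga_{j-1}=\Ad_{C_{j-1}}^{-1}S_j^*\theta=\Ad_{C_j}^{-1}S_j^*\bar\theta$ and $M^*\bar\theta=\Ad_M\ga_{r+1}-\ga_0$.

If $v=v_X$ with $X\in\g$, then every $x_j$ equals $X$, and \eqref{eq: parts} becomes
\[(X,\ \dot x_{r+1}-\Ad_M^{-1}\dot x_0+\Ad_M\dot x_{r+1}-\dot x_0)=(X,M^*(\theta+\bar\theta)(\dot v)).\]
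If $v=v_X$ with $X\in\h$, then $x_j=-\Ad_{C_j}^{-1}X$ and the last term of \eqref{eq: parts} vanishes. What remains is $-\sum_j(X,S_j^*(\theta+\bar\theta)(\dot v))$, to which only $j=r+1$ contributes. This proves (QH2).

Finally, $v\in\ker d\mu$ means that $y_{r+1}=\Ad_hy_r=y_0$, and the first condition in \eqref{eq: step} says that $v$ is a tangent vector. For such $v$, \eqref{eq: parts} reads
\[2\omega(v,\dot v)=\sum_{j=1}^{r+1}\bigl(y_j+\Ad_{S_j}y_{j-1},\ S_j^*\bar\theta(\dot v)\bigr).\]
The elements $S_j^*\bar\theta(\dot v)$ range independently over $\lv_1,\ldots,\lv_r,\h$. As $\lv_j$ is isotropic, this gives the two orthogonality conditions.
\end{proof}

\subsection{The degeneracy locus}
Now take $V_j=\Sto_j$, so that the space is $\cA$. Decompose $y_j=y_j^++y_j^0+y_j^-$ according to $\g=\lu_j\oplus\h\oplus\lu_j^-$. Let $A_j^*:\lu_j^-\to\lu_{j-1}^-$ be the transpose of $A_j$.

\begin{lem}\label{lem: step}
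For $V_j=\Sto_j$, condition \eqref{eq: step} is equivalent to
\[y_j^+=A_jy_{j-1}^+,\qquad y_j^0=y_{j-1}^0,\qquad y_{j-1}^-=A_j^*y_j^-.\]
\end{lem}
\begin{proof}
Put $\ls=\mathrm{Lie}(\Sto_j)$ and $\fa^\pm=\lu_{j-1}^\pm\cap\lu_j^\pm$, where $\lu^+=\lu$. Then
\[\lu_{j-1}=\fa^+\oplus\ls,\qquad \lu_j^-=\fa^-\oplus\ls,\qquad \ls^\perp=\fa^+\oplus\h\oplus\fa^-\oplus\ls.\]
Since $\ls$ is orthogonal to $\lu_{j-1}$ and to $\lu_j^-$, the map $A_j^*$ is $\Ad_{S_j}^{-1}$ followed by projection onto $\fa^-$. Hence either set of conditions implies that $y_{j-1},y_j\in\ls^\perp$.

The element $S_j$ preserves the three summands of $\ls^\perp/\ls=(\lu_{j-1}/\ls)\oplus\h\oplus(\lu_j^-/\ls)$, and it acts trivially on the middle one. The three equations are the three components of the relation $y_j\equiv\Ad_{S_j}y_{j-1}$ modulo $\ls$.
\end{proof}

\begin{prop}\label{prop: locus}
Axiom (QH3) holds at a point of $\cA$ if and only if $\de\ne0$ there. The locus $\cA^\circ=\{\de\ne0\}$ is a nonempty affine quasi-Hamiltonian $G\times H$-space, and $\cA^\circ=\cA$ if and only if $\de\equiv1$.
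\end{prop}
\begin{proof}
By Lemmas \ref{lem: kernel} and \ref{lem: step}, a null vector has all $y_j^0=0$ and is determined by $y_0^\pm$. The only conditions are $y_0^+=Ay_0^+$ and $y_0^-=A^*y_0^-$. This proves the first claim. The function $\de$ is invariant, because $H$ acts on $A$ by conjugation.

Choose an integral cocharacter $\la$ of $Z$ with $U(\la)=U_0$, and replace $h$ by $\la(\ep)h$. Then $\de$ becomes a polynomial in $\ep$ with constant term $1$. It is not identically zero, and if it has no root in $\IC^*$ then it is equal to $1$.
\end{proof}

\subsection{Stokes filtrations}\label{ssn: filt}
\begin{defn}
A \emph{Stokes filtered local system} is a tuple $(F_0,\ldots,F_s,M)$ with $F_j\in G/P_j$ and $M\in Gn$, such that each pair $(F_{j-1},F_j)$ lies in the $G$-orbit of $(P_{j-1},P_j)$ and $MF_sn^{-1}=F_0$. A \emph{framing} is a lift of $F_0$ to $G/U_0$. The set of framed Stokes filtered local systems is denoted $\cM$.
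\end{defn}

This describes a local system on a circle, trivialised at a basepoint, with monodromy $M$ and with a flat reduction to $P_j$ on the $j$th arc.

Let $\wt\cA$ be the space attached to the list $(\Sto_1,\ldots,\Sto_s,U_s)$, with last coordinate $S_{s+1}\in U_s$. It contains $\cA$ as the locus $S_{s+1}=1$, compatibly with \eqref{eq: omega}. A point of $\wt\cA$ defines a point of $\cM$, with $F_j=C_j^{-1}P_j$ and framing $C^{-1}U_0$.

Conversely, take a point of $\cM$ and an element $C$ that gives its framing. Inductively $C_{j-1}F_j\in P_{j-1}P_j/P_j$, so it equals $S_j^{-1}P_j$ for a unique $S_j\in\Sto_j$. Then $CMC_s^{-1}$ lies in $nP_s=HnU_s$, and this determines $h$ and $S_{s+1}$. Thus $\cM$ is the quotient of $\wt\cA$ by the action of $U_0$ that replaces $C$ by $u^{-1}C$.

To make the action explicit, put $u_0=u$ and define $u_j\in U_{j-1}\cap U_j$ by $S_ju_{j-1}\in u_j\Sto_j$. The map $u_{j-1}\mapsto u_j$ is polynomial, with derivative $A_j$ at the identity. The action sends $C_j$ to $u_j^{-1}C_j$ for $j\le s$, fixes $h$, and sends $hS_{s+1}h^{-1}$ to $u^{-1}\Psi(u)$, where
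\begin{equation}\label{eq: return}
\Psi:U_0\to U_0,\qquad\Psi(u)=hS_{s+1}u_sh^{-1}.
\end{equation}
So $\cM$ is a bundle with smooth affine fibre over the quasi-affine variety $G/U_0$. In particular it is smooth and quasi-affine.

\begin{prop}\label{prop: M}
The data \eqref{eq: omega} on $\wt\cA$ descend to a quasi-Hamiltonian $G\times H$-structure on $\cM$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem: kernel} with $r=s+1$. The last condition in \eqref{eq: step} gives $y_s,y_{s+1}\in\h\oplus\lu_s$. With \eqref{eq: close} and Lemma \ref{lem: step}, it follows that the null vectors are given by $y_j=A_j\cdots A_1y_0$ for $j\le s$, with $y_0\in\lu_0$ arbitrary. These are exactly the vectors tangent to the $U_0$-orbits. They are killed by $\omega$ and $d\mu$, and hence by $d\omega$. So $\omega$ and $\mu$ descend, and (QH3) holds on the quotient.
\end{proof}

We call $\Psi$ the \emph{return map}, and its fixed points are the \emph{splittings}. The splittings of a point of $\cM$ form its fibre under $\cA\to\cM$. At a splitting, $\det(1-d\Psi)$ is the value of $\de$ at the corresponding point of $\cA$.

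The return map has an intrinsic description. For $F=kP_j$ let $\Op(F)=kU_jP_j^-/P_j^-$ be the space of flags opposite to $F$. Define the \emph{transport}
\begin{equation}\label{eq: transport}
\Op(F_{j-1})\to\Op(F_j),\qquad E\mapsto kP_j^-\quad\text{where }(F_{j-1},E)=k(P_{j-1},P_{j-1}^-).
\end{equation}
The element $k$ is unique up to $H$, so this is well defined. It sends $C_{j-1}^{-1}u_{j-1}P_{j-1}^-$ to $C_j^{-1}u_jP_j^-$. Thus $\Psi$ is the composite of the $s$ transports, followed by $M$.

\section{Stokes data for linear algebraic groups}\label{sn: irreg}

An irregular type is a polynomial $Q$ in a root of $z^{-1}$, without constant term, whose coefficients lie in the Lie algebra of a torus $Z\subset G$. We take $Z$ minimal, and assume given an element $n$ normalising $Z$ with $\Ad_nQ(e^{2\pi i}z)=Q(z)$. For each nonzero weight $\al$ of $\g$ the function $q_\al=\al\circ Q$ is then nonzero.

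As in \cite{gbs}, $\al$ \emph{supports} the direction $d\in\IR$ if the leading term of $q_\al$ is real and negative along $d$. Such directions are \emph{singular}, and the Stokes group of $d$ is generated by the weight spaces that support it. Since the weights come in pairs $\pm\al$, no leading term is real along a nonsingular direction.

Number the singular directions increasingly as $d_j$, $j\in\mathbb Z$, so that $d_{j+s}=d_j+2\pi$. Put $\la_j=-\mathrm{Im}\,Q(z)$, for a sufficiently small $z$ on a ray between $d_j$ and $d_{j+1}$. (If there are no singular directions, take $s=0$.) The argument of a leading term decreases as $d$ increases. So a weight passes from positive to negative at $d_j$ exactly when it supports $d_j$. Hence $(\la_0,\ldots,\la_s,n)$ is a gallery whose Stokes groups are those of $Q$. For reductive $G$ its space $\cA$ is the space $\cA(Q)$ of \cite{gbs,BY}.

\begin{prop}\label{prop: irreg}
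For the gallery of an irregular type the operator $A$ is nilpotent, and so $\de\equiv1$.
\end{prop}
\begin{proof}
Put $S_{j+s}=h^{-1}S_jh$, so that $A^N=\Ad_h^NA_{Ns}\cdots A_1$. For a weight $\al$ of $\lu_j$, let $e_j(\al)$ be the first direction after $d_j$ that it supports. We claim that
\[e_j(\al')\le e_{j-1}(\al)\]
whenever $A_j\g_\al$ has a nonzero component in $\g_{\al'}$.

In that case neither $\al$ nor $\al'$ supports $d_j$. So along $d_j$ the leading term of $q_\al$ has argument in $(\pi,2\pi)$. The difference $\al'-\al$ is a sum of weights that support $d_j$. Hence $q_{\al'}-q_\al$ is zero or has negative real leading term along $d_j$. Its degree is at most that of $q_\al$, since otherwise $\al'$ would support $d_j$.

Thus $q_{\al'}$ has the same degree as $q_\al$, and along $d_j$ its leading term is obtained by adding a real number $\le0$. Its argument is therefore at least as close to $\pi$, which proves the claim. As $e_j>d_j$, it follows that $A_j\cdots A_1=0$ once $d_j\ge\max e_0$.
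\end{proof}

With Proposition \ref{prop: locus} this proves the local theorems of \cite{gbs,BY} for every group with a metric, with no induction on levels.

\section{Braids and splittings}\label{sn: braids}

The function $\de$ and the return maps do not involve the metric. In this section and the next, $G$ need not have one.

Suppose first that $G$ is reductive, and identify flags with parabolic subgroups. Let $W$ be the Weyl group and $w_\circ$ its longest element. The positive braid monoid has generators $\mathbf w$ for $w\in W$, with relations $\mathbf w\,\mathbf w'=\mathbf w''$ whenever $ww'=w''$ and the lengths add. Put $\De=\mathbf w_\circ$.

Choose opposite Borel subgroups $B_H^\pm$ of $H$, and set
\[B_{-1}=B_H^-U_0,\qquad B_j=B_H^+U_j\quad(0\le j\le s).\]
Let $w_j\in W$ be the relative position of $(B_{j-1},B_j)$. The \emph{braid} of the gallery is
\[\be=\mathbf w_0\mathbf w_1\cdots\mathbf w_s.\]
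The first factor is the half twist of $H$. It is trivial if $H$ is a maximal torus, and in that case $\be$ can be any positive braid.

Let $\tau$ be the diagram automorphism induced by $n$, and put $\be^{(N)}=\be\,\tau^{-1}(\be)\cdots\tau^{1-N}(\be)$. This is $\be^N$ if $n\in G$. The gallery is \emph{full} if $\De$ divides some $\be^{(N)}$.

\begin{thm}\label{thm: local}
For a gallery in any connected linear algebraic group, $\de\equiv1$ if and only if $\cA\to\cM$ is an isomorphism. For a reductive group this holds if and only if the gallery is full.
\end{thm}

\subsection{Chains of Borel subgroups}
Let $G$ be reductive, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. For a pair of Borel subgroups $(F,F')$ in relative position $w$, the transport \eqref{eq: transport} sends $E$ to $k\dot wB^-$, where $(F,E)=k(B,B^-)$. A \emph{chain} of type $(v_1,\ldots,v_r)$ is a sequence of Borel subgroups with these successive relative positions. Its transport is the composite of the transports of its steps.

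\begin{lem}\label{lem: chains}
If two tuples represent the same positive braid, then any chain of the first type can be replaced by a chain of the second type with the same ends and the same transport. If the braid is divisible by $\De$ then the transport is constant.
\end{lem}
\begin{proof}
When lengths add, a pair in position $ww'$ refines uniquely to a chain $(F,F',F'')$ of type $(w,w')$. Write $F'=ku\dot wB$ with $u\in U\cap wU^-w^{-1}$. Then $(F',E')=ku\dot w(B,B^-)$, where $E'$ is the transport of $E$. So $E'$ is transported to $ku\dot w\dot w'B^-$. This equals $k\dot w\dot w'B^-$, because $u\in ww'U^-(ww')^{-1}$. The first claim follows. For the second, note that for $w=w_\circ$ the transport sends every $E$ to $F$.
\end{proof}

A \emph{closed chain} is a chain together with an element $M\in Gn$ taking its last term to its first. Its return map is the transport followed by $M$.

\begin{lem}\label{lem: compare}
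A closed chain of type $(w_0,\ldots,w_s)$, with return map $\Psi'$, determines a Stokes filtered local system. If $\Psi$ is the return map of the latter, there are morphisms $p,R$, with $p$ surjective, such that
\[\Psi'=R\circ p,\qquad\Psi=p\circ R.\]
The systems so obtained come from a dense subset of $\wt\cA$.
\end{lem}
\begin{proof}
Let the chain be $(F'_{-1},\ldots,F'_s)$ and put $P_{-1}=P_0$. Let $F_j$ be the conjugate of $P_j$ that contains $F'_j$. Then $F_{-1}=F_0$, and $(F_0,\ldots,F_s,M)$ is a Stokes filtered local system. The projections $p_j:\Op(F'_j)\to\Op(F_j)$ are surjective. They commute with $M$ and, by \eqref{eq: transport}, with the transports.

The first transport sends $kB_{-1}^-$ to $kB_0^-$, where $kB_{-1}=F'_{-1}$. Since $B_{-1}\cap P_0^-=B_H^-\subset B_0^-$, it factors through $p=p_{-1}$. So $\Psi'=Rp$ for some $R$. Then $p\Psi'=\Psi p$ gives $\Psi=pR$.

A point of $\wt\cA$ arises from the chain with $F'_j=C_j^{-1}B_j$ for $j\ge0$ and $F'_{-1}=MF'_s$, provided that $hB_H^+h^{-1}$ is opposite to $B_H^+$. This is a dense open condition.
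\end{proof}

The next result will be proved in Section \ref{sn: pos}.

\begin{prop}\label{prop: key}
Suppose that $\det(1-d\Psi')=1$ at every fixed point of the return map $\Psi'$ of every closed chain of type $(w_0,\ldots,w_s)$. Then the gallery is full.
\end{prop}

\subsection{Proof of Theorem \ref{thm: local}}
A bijective morphism of smooth irreducible complex varieties is an isomorphism. So $\cA\to\cM$ is an isomorphism exactly when every return map has one fixed point. If it is an isomorphism, then $\cA$ is transverse to the $U_0$-orbits in $\wt\cA$. By \eqref{eq: return} this says that $\de$ has no zero. Then $\de\equiv1$, as in the proof of Proposition \ref{prop: locus}.

\emph{The reductive case.} Suppose the gallery is full. For a closed chain $F'$, the iterate $\Psi'^N$ is $M^N$ composed with the transport along the concatenation of $F',M^{-1}F',\ldots,M^{1-N}F'$. The braid of this long chain is $\be^{(N)}$. By Lemma \ref{lem: chains} there is an $N$ for which $\Psi'^N$ is always constant. By Lemma \ref{lem: compare}, $\Psi^N$ is constant for a dense set of points of $\wt\cA$, and hence for all of them. So every $\Psi$ has exactly one fixed point.

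Suppose instead that $\de\equiv1$. The map $p$ sends fixed points of $\Psi'$ to fixed points of $\Psi$, and $\det(1-dR\,dp)=\det(1-dp\,dR)=1$. So the gallery is full, by Proposition \ref{prop: key}.

\emph{The general case.} Assume $\de\equiv1$. We show that every $\Psi$ has one fixed point, by induction on the dimension of the unipotent radical of $G$. If the radical is nontrivial, let $V$ be its centre. This is a nontrivial vector group, stable under all automorphisms of $G$. Let $\lv$ be its Lie algebra, and use bars for objects attached to the image gallery in $G/V$. Then
\[\de=\bar\de\cdot\det\bigl(1-A|_{\lv\cap\lu_0}\bigr).\]
Neither factor vanishes. As $\cA\to\bar\cA$ is surjective, $\bar\de\equiv1$.

Take a point of $\wt\cA$. By induction $\bar\Psi$ has a unique fixed point. After moving along the $U_0$-orbit we may assume that it is the identity. Then $S_{s+1}\in V$, and all fixed points of $\Psi$ lie in $V\cap U_0$. For $y\in\lv\cap\lu_{j-1}$ we have
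\[S_j\exp(y)=\exp(\Ad_{S_j}y)S_j\in\exp(A_jy)\,\Sto_j,\]
because $V$ is abelian and normal. So on $V\cap U_0$ the map $\Psi$ is affine, with linear part $A$. Since $1-A$ is invertible there, $\Psi$ has exactly one fixed point.\hfill$\square$

\section{Total positivity}\label{sn: pos}

We now prove Proposition \ref{prop: key}. We will construct a family of return maps $\Psi_\ep$ that preserve the totally positive part of $U$. The determinant condition lets a positive fixed point be continued to all large $\ep$, with polynomial growth. This bounds the degrees in $\ep$ of the iterates of $\Psi_\ep$. If the gallery is not full, these degrees are unbounded.

\subsection{Positive chains}
Chains and transport depend only on the adjoint group. So we take $G$ adjoint and, as we may, nontrivial. Fix a pinning, with root homomorphisms $x_i,y_i$. The coset $Gn$ contains an element that acts as the pinned automorphism $\tau$.

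A rational function is \emph{subtraction-free} if it is a quotient of nonzero polynomials with nonnegative coefficients. Put $\nu=\dim U$. We use two facts from \cite{Lus} \S2 and \cite{BZ} \S\S1, 3.

(P1) For a reduced word $(j_1,\ldots,j_\nu)$ of $w_\circ$, the map
\[c\mapsto x(c)=x_{j_1}(c_1)\cdots x_{j_\nu}(c_\nu)\]
is a diffeomorphism from $\IR_{>0}^\nu$ onto an open subset $U_{>0}$ of $U(\IR)$. This subset does not depend on the word, and the changes of coordinates are subtraction-free.

(P2) For a reduced word $(i_1,\ldots,i_l)$ of $w$, the set of products $y_{i_l}(a_l)\cdots y_{i_1}(a_1)$ with all $a_k>0$ depends only on $w$.

Identify $U$ with $\Op(B)=UB^-/B^-$, so that $B$ acts on $U$. For $a>0$ define a polynomial map $\Phi_{i,a}:U\to U$ by
\[\Phi_{i,a}(u)B^-=y_i(a)\,u\,\dot s_iB^-.\]
This is the transport from $B$ to $y_i(-a)B$, followed by $y_i(a)$. For a word $\mathbf i=(i_1,\ldots,i_l)$ and positive parameters $\mathbf a$, put
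\[\Phi_{\mathbf i,\mathbf a}=\Phi_{i_l,a_l}\circ\cdots\circ\Phi_{i_1,a_1},\qquad Y=y_{i_l}(a_l)\cdots y_{i_1}(a_1).\]
Then $\Phi_{\mathbf i,\mathbf a}$ is the transport along a chain of type $\mathbf i$ from $B$ to $Y^{-1}B$, followed by $Y$. If $\mathbf i$ is a reduced word of $w$, Lemma \ref{lem: chains} gives
\begin{equation}\label{eq: reduced}
\Phi_{\mathbf i,\mathbf a}(u)B^-=Yu\,\dot wB^-.
\end{equation}
So by (P2), the set of maps $\Phi_{\mathbf i,\mathbf a}$ with $\mathbf a$ positive depends only on the braid of $\mathbf i$.

Let $B_{\ge0}$ be the monoid generated by the $x_i(c)$ with $c>0$ and the identity component of $T(\IR)$.

\begin{lem}\label{lem: positive}
The map $\Phi_{i,a}$ preserves $U_{>0}$ and is subtraction-free in the coordinates of (P1). For $b\in B_{\ge0}$ one has $\Phi_{i,a}\circ b=b'\circ\Phi_{i,a'}$ with $b'\in B_{\ge0}$ and $a'>0$.
\end{lem}
\begin{proof}
The element $y_i(a)$ commutes with $x_j(c)$ for $j\ne i$, and
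\[y_i(a)x_i(c)=x_i\Bigl(\frac c{1+ac}\Bigr)\,y_i\bigl(a(1+ac)\bigr)\,\al_i^\vee(1+ac)^{-1}.\]
Hence $y_i(a)b=b'y_i(a')$, by subtraction-free formulae. This gives the second claim.

For the first, choose the word in (P1) with $j_\nu=i$. Its last factor fixes $\dot s_iB^-$. Move $y_i(a)$ past the other $\nu-1$ factors, and then use $y_i(a')\dot s_iB^-=x_i(1/a')B^-$.
\end{proof}

Let $\chi_j:U\to\IC$ be the homomorphism with $\chi_j(x_j(c))=c$ that vanishes on the other $x_i$, and put $\chi=\sum\chi_j$. Since $\chi(x(c))=\sum c_k$, a subset of $U_{>0}$ is bounded if and only if $\chi$ is bounded on it. The next proof passes a property along a left-weighted factorisation, a device familiar from \cite{Kra} and \cite{Mal}.

\begin{lem}\label{lem: unbounded}
If the braid of $\mathbf i$ is not divisible by $\De$, then $\Phi_{\mathbf i,\mathbf a}(U_{>0})$ is unbounded for all positive $\mathbf a$.
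\end{lem}
\begin{proof}
First let $\Phi$ be a map of the form \eqref{eq: reduced}. It has two properties.

(a) \emph{If $ws_j<w$ then $\chi_j\circ\Phi$ is constant.} By (P2) we may assume that the word ends in $j$. Write $u=u'x_j(c)$ with $u'\in\ker\chi_j$. As $y_j(a)$ normalises $\ker\chi_j$, we get $\chi_j\circ\Phi_{j,a}=1/a$.

(b) \emph{If $s_jw>w$ then $\chi_j$ is bounded on the preimage of any bounded set.} Put $V=U\cap wU^-w^{-1}$, and write $Y^{-1}B=S\dot wB$ with $S\in V$. The orbit
\[U\dot wB^-/B^-=S\,(U\cap wUw^{-1})\,\dot wB^-/B^-\]
is closed in $\Op(Y^{-1}B)=S\dot wUB^-/B^-$. So $\Phi$ induces a closed embedding of $U/V$ in $U$. The hypothesis says that $\chi_j$ vanishes on $V$, so it is a regular function on $U/V$. This proves (b).

Now write the braid as $\mathbf v_1\cdots\mathbf v_r$ with $v_k\in W$, in such a way that $s_jv_{k+1}<v_{k+1}$ implies $v_ks_j<v_k$. This can be achieved by repeatedly moving letters from one factor to the previous one. Factor $\Phi_{\mathbf i,\mathbf a}$ accordingly. Let $X_k\subset U_{>0}$ be the image of $X_0=U_{>0}$ under the first $k$ maps.

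Since $v_1\ne w_\circ$, there is a $j$ with $s_jv_1>v_1$, and $\chi_j$ is unbounded on $X_0$. Suppose inductively that $\chi_j$ is unbounded on $X_{k-1}$ for some $j$ with $s_jv_k>v_k$. By (b), $X_k$ is unbounded, so some $\chi_{j'}$ is unbounded on it. By (a), $v_ks_{j'}>v_k$. If $k<r$ this gives $s_{j'}v_{k+1}>v_{k+1}$, and the induction continues.
\end{proof}

\subsection{Proof of Proposition \ref{prop: key}}
Choose a word $\mathbf i$ for $\be$, positive parameters $\mathbf a$, and $v\in U_{>0}$. Let $u\mapsto\ep\cdot u$ be the endomorphism of $U$ with $\ep\cdot x_i(c)=x_i(\ep c)$. For $\ep\ne0$ it is conjugation by $\rho^\vee(\ep)$, where $\rho^\vee$ is half the sum of the positive coroots. Define
\[\Psi_\ep(u)=v\,\bigl(\ep\cdot\tau\Phi_{\mathbf i,\mathbf a}(u)\bigr).\]
For $\ep\ne0$ this is the return map of a closed chain of type $\mathbf i$, with $M=v\rho^\vee(\ep)\tau Y$. By Lemma \ref{lem: chains} and the hypothesis, $\det(1-d\Psi_\ep)=1$ at its fixed points.

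The map $\Psi_\ep(u)$ is polynomial in $(\ep,u)$. It is also subtraction-free in $\ep$ and the coordinates of (P1). For $\Phi_{\mathbf i,\mathbf a}$ this is Lemma \ref{lem: positive}. The automorphism $\tau$ permutes the reduced words. For left multiplication by $x_i(c)$, use a word that begins with $i$.

\emph{Step 1: there are fixed points $u(\ep)\in U_{>0}$, defined for all large $\ep$, with $\chi(u(\ep))=O(\ep^K)$ for some $K$.}

The map $\Psi_0$ is constant, with value $v$. By the implicit function theorem, $\Psi_\ep$ has a fixed point in $U_{>0}$ for small $\ep>0$.

Use the coordinates $t=\log\ep$ and $\xi=\log c\in\IR^\nu$, and write the map as $f(t,\xi)$. For a nonzero polynomial $P$ with nonnegative coefficients, $\partial\log P/\partial\log z_k$ lies between $0$ and $\deg P$ on the positive orthant. So all first derivatives of $f$ are bounded. At fixed points $\det(1-\partial_\xi f)=1$. By Cramer's rule, $(1-\partial_\xi f)^{-1}$ is therefore uniformly bounded on the set of fixed points.

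Along a branch of fixed points $\xi'=(1-\partial_\xi f)^{-1}\partial_tf$, which is bounded. At a finite endpoint of its domain the branch thus has a limit. The limit is a fixed point, and the implicit function theorem continues the branch past it. So $\xi(t)$ exists for all large $t$ and grows at most linearly. This proves Step 1.

Now put $f_N(\ep,c)=\chi(\Psi_\ep^N(x(c)))$. This is a subtraction-free polynomial.

\emph{Step 2: $\deg_\ep f_N(\ep,0)\le K$ for all $N$.}

Write $u(\ep)=x(c(\ep))$. By Lemma \ref{lem: sf} there is $\kappa_N>0$ with
\[\kappa_N|f_N(\ep,0)|\le f_N(\ep,c(\ep))=\chi(u(\ep))=O(\ep^K).\]

\emph{Step 3: if $\De$ does not divide $\be^{(N)}$, then $\deg_\ep f_{N+1}(\ep,0)\ge N$.}

By Lemma \ref{lem: positive},
\begin{equation}\label{eq: iterate}
\Psi_1^N=b\circ\tau^N\circ\Phi_{\mathbf i',\mathbf a'},
\end{equation}
where $b\in B_{\ge0}$, the word $\mathbf i'$ represents $\be^{(N)}$, and $\mathbf a'$ is positive. By Lemma \ref{lem: unbounded}, $\chi\circ\Psi_1^N$ is not constant.

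Write $\chi(\Psi_\ep^N(u))=\sum_{k=0}^d\ep^kg_k(u)$ with $g_d\ne0$. In affine coordinates on $U$ we have $\Psi_\ep(u)=v+\ep R(\ep,u)$ with $R$ polynomial. By induction $\Psi_\ep^N(u)$ is independent of $u$ modulo $\ep^N$. So $g_0,\ldots,g_{N-1}$ are constant, and hence $d\ge N$.

Apply Lemma \ref{lem: sf} to $f_N$ and keep only the terms that contain $\ep^d$. Letting $\ep\to\infty$ shows that $g_d>0$ on $U_{>0}$. The lemma also gives
\[\chi(\Psi_\ep^N(u))\ge\kappa_N\,\ep^dg_d(u)\qquad(\ep>0,\ u\in U_{>0}).\]
Take $u=\Psi_\ep(1)$. This lies in $U_{>0}$, because $\Phi_{\mathbf i,\mathbf a}(1)\in B_{\ge0}$ by Lemma \ref{lem: positive} and the formula $\Phi_{i,a}(1)=x_i(1/a)$. Then $g_d(\Psi_\ep(1))$ is a polynomial in $\ep$ that is positive for $\ep>0$. So $f_{N+1}(\ep,0)$ has degree at least $d\ge N$.

Steps 2 and 3 show that $\De$ divides $\be^{(N)}$ for $N>K$.\hfill$\square$

\begin{rmk}
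Fullness can be tested on the single braid $\be^{(\nu)}$. Indeed for a full gallery some iterate of $\Psi_1$ is constant. The closures of the images of the iterates are irreducible, and they decrease strictly until they stabilise. So $\Psi_1^\nu$ is constant, and \eqref{eq: iterate} and Lemma \ref{lem: unbounded} apply.
\end{rmk}

\section{Topological irregular curves and associated Betti spaces}

We return to the setting of \S\ref{ssn: results}. Let $X$ be the fusion of $g$ copies of $\ID$ with $\cA_1,\ldots,\cA_m$. It satisfies (QH1) and (QH2), by Lemma \ref{lem: kernel}. The group $G$ acts freely on $X$ with global slice $C^{(1)}=1$, and \eqref{eq: homs} is $\mu_G^{-1}(1)/G$. The two-form of $\HomS$ is the one induced from $X$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: locus} and \S\ref{ssn: ops}, the affine open subset $\{\de_1\cdots\de_m\ne0\}$ of $X$ is quasi-Hamiltonian. By Lemma \ref{lem: subm} its reduction is smooth of the expected dimension. The reduction is affine, and it is a quasi-Hamiltonian $\bH$-space.

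Now take a point with $\de_i=0$ at which $\HomS$ is smooth of the expected dimension. Then $d\mu_G$ is surjective there. Proposition \ref{prop: locus} gives a nonzero vector $v\in\ker\omega\cap\ker d\mu$ on $\cA_i$, which we extend by zero to $X$. The fusion terms are pulled back by the moment maps. So $v$ lies in $\ker\omega\cap\ker d\mu$ on $X$, and in particular it is tangent to $\mu_G^{-1}(1)$.

If $v$ were equal to $v_\xi$ with $\xi\in\g$, then (QH2) would make $\xi$ orthogonal to the image of $d\mu_G$, and so $\xi=0$. Hence $v$ has nonzero image in $\mu_G^{-1}(1)/G$, and (QH3) fails at this point.

The statement about irregular types is Proposition \ref{prop: irreg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Conditions 2), 3) and 4) are equivalent by Theorem \ref{thm: local}, and 2) implies 1) by Theorem \ref{thm: main}. Suppose that 2) fails. By Proposition \ref{prop: locus}, some $\cA_i$ has a point with $\de_i=0$. By Theorem \ref{thm: main} it is enough to complete such a point to a solution of $\mu_G=1$.

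If $m\ge3$, choose two other indices $j,k$ and fix all the remaining coordinates. Lemma \ref{lem: subm}, applied to $\cA_j^\circ$ and $\cA_k^\circ$, shows that the images of $\mu_j$ and $\mu_k$ contain dense open subsets of $G$. The equation can be solved because two such subsets always meet.

If the $j$th gallery is trivial then $j\ne i$ and $\mu_j$ is surjective, so again the equation can be solved.

If $G$ is reductive and $g\ge1$, choose any points of the other $\cA_j$. Multiplying $h_i$ by an element of the connected centre of $G$ does not change $\de_i$. So we may arrange that $\mu_1\cdots\mu_m\in[G,G]$. Every element of a connected complex semisimple group is a commutator \cite{Ree}, and this provides $a_1,b_1$.
\end{proof}

\begin{rmk}\label{rmk: annulus}
On an annulus, 1) need not imply 2). Take $G=\SL_2(\IC)$ and $H_1=H_2=T$. Let the first gallery have $s=0$ and $n=1$, and let the braid of the second be a single crossing. Then $\de_1=1-\al(h_1)$, for a root $\al$, and this vanishes exactly when $h_1=\pm1$. But $\mu_2$ is never central, so $\de_1$ has no zero on $\HomS$.
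\end{rmk}

\section{Examples}

\subsection{Spaces that come from no irregular type}\label{ssn: gl3}
Let $G=\GL_3(\IC)$, $H=T$ and $\be=\De^2\sigma_1^{2a}\sigma_2^{2b}$, where $\sigma_1,\sigma_2$ are the Artin generators and $0<a<b$. The gallery is full, so $\cA$ is quasi-Hamiltonian. At a $T$-fixed point of $\cA/G$, the three positive roots occur in the tangent space with multiplicities $1$, $a+1$ and $b+1$.

For an irregular type $Q$ with $H=T$, such fixed points exist only if $Q$ is unramified. The multiplicities are then the degrees of $q_1-q_2$, $q_2-q_3$ and $q_1-q_3$, where $Q=\mathrm{diag}(q_1,q_2,q_3)$. The largest of these is attained at least twice. So $\cA$ is not isomorphic, as a $G\times T$-space, to any of the spaces $\cA(Q)$ of \cite{gbs,BY}.

\subsection{An affine moduli space without a half twist}\label{ssn: gl7}
Here we finish the proof of Theorem \ref{thm: moduli}, whose first sentence was proved in \S\ref{ssn: filt}. Let $G=\GL_7(\IC)$ and let
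\[w=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2,\]
which sends $1,\ldots,7$ to $3,6,4,5,7,1,2$. This $7$-cycle is the element considered in the introduction of \cite{Mal}. Let $n$ be its permutation matrix. Take $H=T$ and $s=1$, with $U_0=U$ upper triangular and $U_1=n^{-1}Un$.

The free entries of $S\in\Sto_1$ are $p=S_{23}$, $q=S_{24}$, and $S_{i6},S_{i7}$ for $i\le5$. By \S\ref{ssn: filt}, $\cM=G\times_U(BnB)$, where $U$ acts by conjugation. We will find a global slice for the action on $UnU=\{vnS\}$, where $v\in U$ and $S\in\Sto_1$.

For $u\in U$ write $Su=kS'$ with $k\in U\cap U_1$ and $S'\in\Sto_1$. Then $u^{-1}(vnS)u=v'nS'$, where $uv'=v\,nkn^{-1}$. Multiplying out gives
\begin{gather*}
p'=p+u_{23},\qquad q'=q+u_{24}+pu_{34},\\
k_{13}=u_{13}-p'u_{12},\qquad k_{14}=u_{14}-q'u_{12},\qquad k_{25}=u_{25}+pu_{35}+qu_{45}.
\end{gather*}
The other free entries of $k$ are $k_{ij}=u_{ij}$, for $ij=12,15,34,35,45,67$.

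Let $Y'\subset UnU$ be the locus where $v=1+zE_{12}$ for some $z$. The condition $v'nS'\in Y'$ says that $u$ and $v\,nkn^{-1}$ agree outside the entry $12$. Given $a=u_{12}$, this determines the columns $3,4,5,7,6$ of $u$ in turn. So for each point of $UnU$ and each $a\in\IC$, exactly one $u$ with $u_{12}=a$ conjugates the point into $Y'$.

If the point is already in $Y'$, then $u_{13}=u_{23}=u_{14}=u_{24}=u_{25}=0$, and
\[u_{34}=u_{45}=-pa,\qquad u_{35}=-q'a,\qquad u_{67}=-pa(q+q'),\qquad z'=z+u_{67}-a.\]
Therefore
\begin{equation}\label{eq: flow}
(p',q',z')=\bigl(p,\ \ q-p^2a,\ \ z-(1+2pq)a+p^3a^2\bigr).
\end{equation}
The splittings are the solutions of $z'=0$, and in general there are two. By Theorem \ref{thm: local} the gallery is not full. It also follows that the conjugation map $U\times n\Sto_1\to UnU$ has degree two, whereas \cite{Mal} states that it is an isomorphism. For instance $p=1$, $q=z=0$ gives the two solutions $a=0$ and $a=1$.

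Now \eqref{eq: flow} is the flow for time $-a$ of the vector field $D=p^2\partial_q+(1+2pq)\partial_z$. Put
\[r=pz-q^2,\qquad \varphi=z-2qr+pr^2.\]
Then $Dr=p$ and $D\varphi=1$, so $\varphi'=\varphi-a$. Hence each point of $UnU$ is conjugated into the smooth affine variety $Y''=\{\varphi=0\}\subset Y'$ by exactly one $u$. It follows that $UnU\cong U\times Y''$, and so $G\times_U(UnU)\cong G\times Y''$ is affine.

Finally let $T'=T\cap\SL_7(\IC)$. Since $w$ is a $7$-cycle, the map $T'\times\IC^*\to Tn$ given by $(t,\zeta)\mapsto\zeta tnt^{-1}$ is finite and surjective. Its pullback along $h:\cM\to Tn$ is a finite surjection from the affine variety $T'\times\IC^*\times G\times Y''$ onto $\cM$. By Chevalley's theorem $\cM$ is affine.\hfill$\square$

\appendix
\section{Subtraction-free polynomials}

A subtraction-free polynomial may have negative coefficients, as $1-z+z^2=(1+z^3)/(1+z)$ does. The following standard estimate was used in Section \ref{sn: pos}.

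\begin{lem}\label{lem: sf}
If a real polynomial $f=\sum f_\al z^\al$ is subtraction-free, then there is $\kappa>0$ such that $f(z)\ge\kappa\sum|f_\al|z^\al$ whenever all coordinates of $z$ are positive.
\end{lem}
\begin{proof}
Write $fQ=P$, where $P,Q$ are nonzero and have nonnegative coefficients. Let $m_f(z)$ be the largest value at $z$ of a monomial that occurs in $f$. Then $\log m_f$ is the support function of the Newton polytope of $f$, evaluated at $\log z$. Newton polytopes add under multiplication, so $m_P=m_fm_Q$. There are positive constants $c,c'$ with $P\ge c\,m_P$ and $Q\le c'm_Q$. Hence $f\ge(c/c')\,m_f$, and the lemma follows.
\end{proof}

\end{document}
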